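# Higher a-numbers in ramified $\mathbf Z_p$-towers: a proof of the asymptotic Booher–Cais conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Booher and Cais conjectured that, in a $\mathbf Z_p$-tower of curves with stable monodromy, the kernel of the $r$-th power of the Cartier operator asymptotically makes up the fraction $\frac{r(p-1)}{r(p-1)+p+1}$ of the regular differentials. We prove this for all $p$ and $r$, every base curve and every branch locus, with error term $O(p^n)$. This includes the Igusa towers. The same limit holds whenever the ratios of consecutive ramification breaks tend to $p$.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p>0$. Curves are smooth, projective and geometrically connected. For a curve $Y$ with Cartier operator $\mathcal C$ and an integer $r\ge1$, put
$$a^{(r)}(Y)=\dim_k\ker\big(\mathcal C^r\mid H^0(Y,\Omega^1)\big),\qquad \kappa_r=\frac{r(p-1)}{r(p-1)+p+1}.$$
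Together with the genus, these *higher $a$-numbers* determine the Frobenius kernel of the Jacobian over $\bar k$. Unlike the genus and the $p$-rank, they are not determined in a $\mathbf Z/p$-cover by the base curve and the ramification breaks [BC20].

A *$\mathbf Z_p$-tower* $\cdots\to X_1\to X_0$ is a compatible system of $\mathbf Z/p^n$-covers $X_n\to X_0$, totally ramified over a finite nonempty set $S\subset X_0(\bar k)$ and étale elsewhere. Let $s_{Q,1}<s_{Q,2}<\cdots$ be the upper ramification breaks at $Q\in S$, and put $s_{Q,0}=0$. One always has $s_{Q,n+1}\ge ps_{Q,n}$. The tower has *stable monodromy* if $s_{Q,n}=d_Q^\infty p^{n-1}+c_Q$ for $n\gg0$, with rational constants $d_Q^\infty,c_Q$.

**Conjecture** (Booher–Cais [BC23, Conjecture 3.4]). *In a tower with stable monodromy, $a^{(r)}(X_n)/g(X_n)\to\kappa_r$ for every $r\ge1$.*

### Previous results

* Booher and Cais [BC23] treated the case $p=2$, $r=1$.
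* Booher, Cais, Kramer-Miller and Upton [BCKU] proved the conjecture when $k$ is finite, $X_0=\mathbf P^1$, $S=\{\infty\}$ and $s_{\infty,n}=dp^{n-1}$ for all $n$. For these towers they determine $a^{(r)}(X_n)$ up to a bounded error. When $d\mid p-1$ they determine it exactly; see also [BHRTUW].
* For general towers there are the bounds for a single $\mathbf Z/p$-cover of [BC20] and [Gr]. These leave a gap proportional to the genus.

The proof in [BCKU] uses results of Kramer-Miller and Upton on Newton polygons of $L$-functions. Those results assume an ordinary base curve and $s_{Q,n+1}=ps_{Q,n}$ for $n\gg0$. The second condition excludes every stable tower with some $c_Q\ne0$, including the Igusa towers. The introduction of [BCKU] raises the problem of removing the restrictions on the base, on $S$ and on the ramification.

### New results

**Theorem A.** *Let $Y\to X$ be a cyclic cover of degree $p^n$, $n\ge1$, totally ramified over a nonempty set $S$ and étale elsewhere. Put*
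$$\Delta=\max_{Q\in S}\ \max_{0\le j\le n}\Big(p^{\,j-n}-\frac{s_{Q,j}}{s_{Q,n}}\Big).$$
*Then*
$$\big|a^{(r)}(Y)-\kappa_r\,g(Y)\big|\le C\,\Delta\,g(Y),$$
*where $C$ depends only on $p$, $r$ and $g(X)$.*

**Corollary B.** *The conjecture holds. More precisely, if $s_{Q,n}=d^\infty_Qp^{n-1}+O(1)$ for all $Q\in S$, then*
$$a^{(r)}(X_n)=\kappa_r\,g(X_n)+O(p^n)=\frac{\kappa_r\sum_Qd^\infty_Q}{2(p+1)}\,p^{2n}+O(p^n).$$

**Corollary C.** *If $s_{Q,n+1}/s_{Q,n}\to p$ for all $Q\in S$, then $a^{(r)}(X_n)/g(X_n)\to\kappa_r$.*

**Corollary D.** *Let $\mathrm{Ig}_n$ be the Igusa curve of level $p^n$ over $X_1(N)_{\mathbf F_p}$, where $N\ge5$ is prime to $p$. Then $a^{(r)}(\mathrm{Ig}_n)=\kappa_r\,g(\mathrm{Ig}_n)+O(p^n)$.*

The bound $O(p^n)$ on $a^{(r)}-\kappa_rg$ cannot be improved in general. For $p=2$, $N=5$ and $n>1$, one has $g(\mathrm{Ig}_n)=2^{2n-2}-2^n+1$ and $a^{(1)}(\mathrm{Ig}_n)=2^{2n-4}$ [BC23, §1]. Booher and Cais also conjecture exact formulas for $n\gg0$ (their Conjectures 3.7 and 3.8). We do not prove those.

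### Method and credit

The framework resembles that of Cais [Ca, §3 and §5.1] for the Igusa tower. One assembles the differentials with simple poles into a single Iwasawa module by means of the trace maps. One then uses the fact that the Cartier operator improves poles, and recovers each layer by a control theorem. Cais applies this to the part on which $\mathcal C$ is bijective. We work with the whole module, which has infinite rank.

From [BCKU] we take the description of $\mathcal C$ by one overconvergent power series, the associated weighted valuations, and the lattice-point picture. The use of the Artin–Hasse exponential goes back to Dwork. The basis used in §3 is that of Madden and of Valentini–Madan [VM].

The new idea, which replaces all use of $L$-functions, is Proposition 4.1. Locally, $\mathcal C$ is *surjective* on differentials with simple poles. Together with the improvement of poles, this gives a recursive upper bound for the size of the local Iwasawa module. Ramification theory shows that the bound is almost attained. So every inequality in the recursion is almost an equality, and certain large blocks of the matrix of $\mathcal C$ are almost invertible. Sections 5–7 transfer this to all powers of $\mathcal C$ on the global module.

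## 2. Conventions and a reduction

Fix $Y\to X$ as in Theorem A. We may assume that $k$ is algebraically closed. Put
$$q=p^n,\quad d_Q=\frac{s_{Q,n}}{p^{n-1}},\quad D=\sum_Qd_Q,\quad \varepsilon=q\Delta,\quad \sigma=\lceil q\sqrt\Delta\,\rceil,\quad \delta=D\sigma^2 .$$
The term $j=0$ gives $\Delta\ge 1/q$. For $0\le j\le n$ we have
$$d_Q\ge1,\qquad 0\le d_Qp^{j-1}-s_{Q,j}\le d_Q\varepsilon,\qquad q\le\varepsilon q\le\sigma^2\le4q^2\Delta. \tag{2.1}$$

Until the proof of Theorem A is complete, all constants, including implied ones, depend only on $p$, $r$ and $g(X)$. Since $0\le a^{(r)}\le g$, the theorem is trivial when $\Delta$ exceeds any fixed positive constant. **We therefore assume that $\Delta$ is so small that each of the finitely many quantities of the form (constant)$\cdot\sigma$ below is less than $q/(100pr)$.** The constants do not depend on this threshold.

Let $U=X\setminus S$, and write $K_Q=k((1/x_Q))$ for the completed function field at $Q$. We use the following standard part of Artin–Schreier–Witt theory (see [Ga, Th]). The local cover at $Q$ is given by
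$$Fy-y=(f_0,\dots,f_{n-1})$$
with $f_j\in x_Qk[x_Q]$ involving only exponents prime to $p$. For a Witt vector of this form, of any length, the upper breaks are
$$s_{Q,m}=\max_{j<m}p^{m-1-j}\deg f_j .$$

**Lemma 2.1.** *The cover extends to a $\mathbf Z_p$-tower $(X_m)$, with $X_0=X$ and $X_n=Y$, which is given at each $Q$ by $(f_0,\dots,f_{n-1},0,0,\dots)$.*

*Proof.* Since $U$ is affine, $H^2(U,\mathbf Z/p)=0$. So every $\mathbf Z/p^m$-character of $\pi_1(U)$ lifts to $\mathbf Z/p^{m+1}$. A lift differs from the prescribed local characters by local $\mathbf Z/p$-characters. These can be corrected, because the cokernel of
$$\mathcal O(U)/(F-1)\to\bigoplus_QK_Q/(F-1)$$
is $H^1(X,\mathcal O)/(F-1)=0$. ∎

Fix this tower. For $m\ge n$ we have $s_{Q,m}=d_Qp^{m-1}$. Thus (2.1) holds for all $j\ge0$, and $\deg f_j\le d_Qp^j$. Let $\gamma$ be the generator of the Galois group corresponding to $1\in\mathbf Z_p$.

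## 3. The local module

In §§3–4 we fix $Q$ and omit it from the notation. Let $\mathcal O=k[[1/x]]$ and $H=\mathcal O[[T]]$. Let $L_m/K$ be the local layers, with union $L_\infty$. Let $\deg$ be the negative of the valuation on $L_\infty$, normalized by $\deg x=1$.

### Monomials and regions

Identify the monomial $x^iT^\tau\in K((T))$ with the point $(\xi,\tau)$ of the plane, where $\xi=i/d$. The *terms* of a series are the monomials that occur in it. For $\beta\in\{0,1,p\}$ put
$$\lambda_\beta=\tau-\beta\xi,\qquad v_\beta(f)=\inf\{\lambda_\beta(\zeta):\zeta\text{ a term of }f\}.$$
So $v_0$ is the $T$-adic valuation. We call one monomial *later* than another if its pair $(\lambda_p,\xi)$ is lexicographically larger.

*Projection to* a region $R$ deletes all terms outside $R$. We write $\ell(N;R)$ for the $k$-dimension of the projection of a subspace $N$ to $R$, and $\#R$ for the number of monomials in $R$. A convex region of diameter $\rho$ satisfies
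$$\#R=d\cdot\operatorname{area}(R)+O(d(\rho+1)).$$
For $\rho=O(q)$ the error is $O(d\sigma^2)$.

Define
$$\psi\Big(\sum c_{i,\tau}x^iT^\tau\Big)=\sum c_{pi,\tau}^{1/p}\,x^iT^\tau.$$
Let $E(T)=1+T+\cdots\in\mathbf F_p[[T]]$ be the reduction of the Artin–Hasse exponential.

**Proposition 3.1.** *There exist*

* *a series $\Pi\in1+TL_\infty[[T]]$ with $\gamma\Pi=E(T)\Pi$,*
* *a series $\alpha\in1+Txk[x][[T]]$ supported in $0\le\xi\le\tau$, and*
* *an $H$-submodule $\mathcal M\subset K[[T]]$,*

*such that the following hold, with $V(f)=\psi(\alpha f)$.*

1. *For each $m$, the map $\omega\mapsto \operatorname{Tr}_{L_m/K}(\Pi\omega)/(dx/x)\bmod T^{p^m}$ is an isomorphism $\Omega^1_{L_m}\to K[T]/(T^{p^m})$. It carries $\mathcal C$ to $V$. It carries the differentials with at most a simple pole onto the image of $\mathcal M$.*
2. *We have $V\mathcal M=\mathcal M$ and $H\subset\mathcal M$, and $v_p\ge0$ on $\mathcal M$.*
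3. *The coefficients of $T^\tau$ in the elements of $\mathcal M\cap T^\tau K[[T]]$ form the lattice $x^{\lfloor\mu(\tau)\rfloor}\mathcal O$, for numbers $\mu(\tau)\ge0$ satisfying*
$$\sum_{0\le\tau<c}\lfloor\mu(\tau)\rfloor=\frac{dc^2}{2(p+1)}+O\big(d\varepsilon(c+1)\big)\qquad(c\ge0).\tag{3.1}$$

*Proof.* **The series.** The map $\mathcal E(a)=\prod_jE(a_jT^{p^j})$ is a homomorphism from the additive group of Witt vectors to the multiplicative group of power series. Indeed, in characteristic zero its logarithm is $\sum_m a^{(m)}T^{p^m}/p^m$, where the $a^{(m)}$ are the ghost components.

Put $\alpha=\mathcal E(f_0,f_1,\dots)$ and $\Pi=\mathcal E(y)=\sum\pi_\tau T^\tau$, where $\gamma y=y+1$. Let $F$ raise coefficients to the $p$-th power and fix $T$. Then
$$\gamma\Pi=E(T)\Pi,\qquad F\Pi=\alpha\Pi .$$
The bound $\deg f_j\le dp^j$ gives the claim on the support of $\alpha=\sum\alpha_jT^j$. From $\pi_\tau^p-\pi_\tau=\sum_{j\ge1}\alpha_j\pi_{\tau-j}$ and induction,
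$$\deg\pi_\tau\le d\tau/p. \tag{3.2}$$

We have $(\gamma-1)^\tau\pi_\tau=1$, and $\pi_\tau\in L_m$ for $\tau<p^m$. Hence the $\pi_\tau$ with $\tau<p^m$ form a $K$-basis of $L_m$, and $\pi_0,\dots,\pi_\tau$ span $\ker(\gamma-1)^{\tau+1}$. The map in (1) is therefore an isomorphism. It carries $\mathcal C$ to $V$ because
$$\operatorname{Tr}(h\,\mathcal C\omega)=\mathcal C\operatorname{Tr}(h^p\omega).$$

**An orthogonal basis.** Let $b_m$ be the ramification break of $L_m/L_{m-1}$, which is prime to $p$. Choose an Artin–Schreier generator $z_m$ of this extension with $\deg z_m=b_m/p^m$. Then $(\gamma-1)^{p^{m-1}}z_m\in\mathbf F_p^\times$. For $\tau=\sum_{m\ge1}\tau_mp^{m-1}$ written in base $p$, put
$$z^{(\tau)}=\prod z_m^{\tau_m},\qquad \mu(\tau)=\deg z^{(\tau)}=\sum\tau_mb_m/p^m .$$

If $(\gamma-1)^ih$ and $(\gamma-1)^jh'$ are $\gamma$-invariant, then
$$(\gamma-1)^{i+j}(hh')=\binom{i+j}i(\gamma-1)^ih\cdot(\gamma-1)^jh'.$$
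By Lucas's theorem, $(\gamma-1)^\tau z^{(\tau)}\in\mathbf F_p^\times$. Thus
$$z^{(\tau)}\in\mathbf F_p^\times\pi_\tau+\sum_{j<\tau}K\pi_j. \tag{3.3}$$
The $\mu(\tau)$ are distinct modulo $\mathbf Z$. So the degree of a $K$-linear combination of the $z^{(\tau)}$ is the largest degree of a summand.

**The module.** A differential $\omega$ of $L_m$ has at most a simple pole exactly when $\operatorname{res}(h\omega)=0$ for all $h$ with $\deg h<0$. Residues are compatible with traces. So the condition says that the functional $\varphi(h)=\operatorname{Tr}(h\omega)/(dx/x)$ satisfies $\deg\varphi(h)\le\deg h$ for all $h\in L_m$. Define
$$\mathcal M=\Big\{\sum\varphi(\pi_\tau)T^\tau\ :\ \varphi\in\operatorname{Hom}_K(L_\infty,K),\ \deg\varphi(h)\le\deg h\text{ for all }h\Big\}.$$

The condition on $\varphi$ is equivalent to $\deg\varphi(z^{(\tau)})\le\mu(\tau)$ for each $\tau$ separately. This proves the rest of (1). With (3.3), it also gives the description of the coefficients in (3).

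The set $\mathcal M$ is $T$-adically closed. It is stable under $\mathcal O$, and under multiplication by $E(T)$ (replace $\varphi$ by $\varphi\circ\gamma$). It is therefore an $H$-module. By (3.2), $v_p\ge0$ on $\mathcal M$.

The operator $\mathcal C$ is surjective on the differentials of $L_m$ with at most a simple pole. So $V$ is surjective on the image of $\mathcal M$ modulo each $T^{p^m}$. These images are finitely generated $\mathcal O$-modules, hence linearly compact, and $V$ is continuous. Surjectivity therefore passes to the inverse limit, giving $V\mathcal M=\mathcal M$.

**Normalization.** Since $\mu(0)=0$, there is $u\in\mathcal M$ with $u\equiv1\bmod T$. Multiplying successively by elements of $1+T^j\mathcal O$, we can arrange that $u\in1+Txk[x][[T]]$. Then $u^{\pm1}$ is supported in $0\le p\xi\le\tau$, and $F(u)^{\pm1}$ is supported in $0\le\xi\le\tau$. Replace
$$(\Pi,\ \alpha,\ \mathcal M)\quad\text{by}\quad(\Pi/u,\ \alpha u/F(u),\ u^{-1}\mathcal M).$$
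This preserves the assertions of the proposition proved so far, and now $H\subset\mathcal M$.

**Proof of (3.1).** The relation between upper and lower breaks is
$$b_m=p^{m-1}s_m-(p-1)\sum_{j<m}p^{j-1}s_j.$$
With (2.1) it gives
$$\sum_{m\le h}\frac{b_m}{p^m}=\sum_{j\le h}s_jp^{j-1-h}=\frac{dp^h}{p^2-1}+O(d\varepsilon).$$
Put $\eta_m=b_m/p^m-dp^{m-1}/(p+1)$. Then all partial sums of the $\eta_m$ are $O(d\varepsilon)$, and hence so is each $\eta_m$.

For $c\ge1$ choose $h$ with $p^{h-1}\le c<p^h$. We have $\sum_{\tau<c}\tau_m=(p-1)c/2+O(p^m)$, so
$$\sum_{\tau<c}\Big(\mu(\tau)-\frac{d\tau}{p+1}\Big)=\sum_{m\le h}\eta_m\sum_{\tau<c}\tau_m=O(d\varepsilon c).$$
This proves (3.1), which is trivial for $c<1$. ∎

The shape of $\alpha$ gives three rules.

* **(V1)** $V(x^{pa}T^bf)=x^aT^bVf$ for integers $a,b$.
* **(V2)** For a monomial $\zeta$, every term of $V\zeta$ has $\xi\ge\xi(\zeta)/p$ and $\lambda_p\ge\lambda_1(\zeta)$. In particular $v_p(Vf)\ge v_1(f)$.
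* **(V3)** $V(x^{pi}T^\tau)=x^iT^\tau+{}$later terms.

The operator $V$ is semilinear for an automorphism of $k$, so the usual facts about ranks and kernels apply. For regions $I,J$ with $\#I$ finite, let $V_{I,J}$ be the restriction of $V$ to series supported in $I$, followed by projection to $J$.

## 4. Local estimates

For $c\ge0$ put $A(c)=\frac{p+1}{2p}c^2$ and $h_\beta(c)=\ell(\mathcal M;\lambda_\beta<c)$. Define the regions
$$\Theta(c)=\{\tau\ge0,\ \lambda_p\ge c/p,\ \lambda_1<c\},\qquad R(c)=\{0\le\tau<(p+1)c,\ \lambda_p<c\}.$$
The triangle $\Theta(c)$ has vertices $(-c,0)$, $(-c/p^2,0)$ and $(c/p,\ c+c/p)$. Its area is $A(c)-A(c/p)$.

**Proposition 4.1.** *Let $0\le c\le pq$.*

1. *Both $h_1(c)$ and $h_p(c)$ equal $dA(c)+O(d\sigma^2)$.*
2. *$\ell(\mathcal M\cap\{v_1\ge c\};\ \lambda_p<c/p)=O(d\sigma^2)$.*
3. *$\ell(\mathcal M\cap\{v_p\ge c/p\};\ \Theta(c))=\#\Theta(c)-O(d\sigma^2)$.*
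4. *$\dim\ker V_{\Theta(c),R(c)}=O(d\sigma^2)$.*

*Proof.* The module $\mathcal M$ is supported in $\{\tau\ge0,\ \lambda_p\ge0\}$. Hence $h_1(c)$ is finite, and it is $O(d)$ for $c\le1$. Consider the chain
$$\ell(\mathcal M;R(c))\le h_p(c)\le h_1(c)\le\ell\big(\mathcal M;\{\lambda_1<c\}\cup\{\lambda_p<c/p\}\big)\le h_p(c/p)+\#\Theta(c).\tag{4.1}$$
The second inequality follows from $V\mathcal M=\mathcal M$ and (V2). The others follow from inclusions of regions.

In particular,
$$h_p(c)\le h_p(c/p)+d\big(A(c)-A(c/p)\big)+O(d(c+1)).$$
Iterating until the argument is at most $1$ gives $h_p(c)\le dA(c)+O(d(c+1))$. So the right end of (4.1) is at most $dA(c)+O(d\sigma^2)$.

On the other hand, for each $i\le\mu(\tau)$ the module $\mathcal M$ contains an element congruent to $x^iT^\tau$ modulo $T^{\tau+1}$. Those with $x^iT^\tau\in R(c)$ have independent projections to $R(c)$. By (3.1),
$$\ell(\mathcal M;R(c))\ge\sum_{0\le\tau<(p+1)c}\Big(\lfloor\mu(\tau)\rfloor-\frac{d(\tau-c)}p\Big)=dA(c)+O(d\sigma^2).$$

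Thus every inequality in (4.1) is an equality up to $O(d\sigma^2)$. This gives (1). The third and fourth inequalities give (2) and (3).

For (4), consider the map on $\mathcal M$ given by $V$ followed by projection to $R(c)$. Its rank is $\ell(\mathcal M;R(c))$, because $V\mathcal M=\mathcal M$. The subspace $\mathcal M\cap\{v_p\ge c/p\}$ has codimension $h_p(c/p)$, and on it the map factors through $V_{\Theta(c),R(c)}$, by (V2). Hence
$$\operatorname{rank}V_{\Theta(c),R(c)}\ge\ell(\mathcal M;R(c))-h_p(c/p)=\#\Theta(c)-O(d\sigma^2).\qquad∎$$

**Lemma 4.2.** *Let $\xi_0,c\in\mathbf R$ and $0\le t,e\le q$. Define parallelograms of width $t$ and depth $e$ by*
$$I=\{\xi_0<\xi\le\xi_0+t,\ \ c\le\lambda_1<c+e\},$$
$$J=\{\xi_0/p<\xi\le\xi_0/p+t,\ \ c\le\lambda_p<c+e\}.$$
*Then the kernel and cokernel of $V_{I,J}$ have dimension $O(d(\sigma^2+e^2))$.*

*Proof.* Both regions contain $dte+O(dq)$ monomials, so it suffices to bound the rank from below. Put $c'=pt/(p+1)$. Translating by (V1), we may assume $|\xi_0+c'|\le p$ and $|c+e-c'|\le1$. Let
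$$I'=\Theta(c')\cap\{\lambda_1\ge c'-e\},\qquad J'=R(c')\cap\{\lambda_p\ge c'-e\}.$$
For $0<h\le e$, the slice $\lambda_1=c'-h$ of $I'$ is
$$-c'+h\le\xi\le \frac{c'}p-\frac h{p-1},$$
and the slice $\lambda_p=c'-h$ of $J'$ is
$$\frac{-c'+h}p\le\xi<c'+\frac hp.$$
Hence $I',J'$ differ from $I,J$ by $O(d(e^2+q))$ monomials.

By Proposition 4.1(4) and (V2), $\operatorname{rank}V_{I',J'}\ge\#I'-O(d\sigma^2)$. Adding or deleting a row or column changes a rank by at most one, and the lemma follows. ∎

Next we turn these dimension estimates into statements about individual series. In each case, a single counterexample would have too many independent translates.

**Lemma 4.3.** *There is a constant $C_0$ such that the following hold for $0\le t\le q/2$ and all $\xi_0,c\in\mathbf R$.*

1. *If $f\in\mathcal M$ and $v_1(f)\ge pt$, then $v_p(f)\ge t-C_0\sigma$.*
2. *If $g$ is supported in $\xi>0$ and $v_p(g)\ge t+C_0\sigma$, then $v_1(g-f)\ge pt$ for some $f\in\mathcal M$.*
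3. *If $f\neq0$ is supported in $\xi_0<\xi\le\xi_0+t$, then $Vf$ has a term with $\xi\le\xi_0/p+t+C_0\sigma$ and $\lambda_p<v_1(f)+\sigma$.*
4. *Let $g$ be supported in $\xi_0/p<\xi\le\xi_0/p+t$, with $v_p(g)\ge c+\sigma$. Then there is $f$ supported in $\xi_0<\xi\le\xi_0+t+C_0\sigma$, with $v_1(f)\ge c$, such that $Vf$ agrees with $g$ on $\xi\le\xi_0/p+t$.*

*Proof.* Define two sets of pairs of nonnegative integers:
$$\Sigma=\{(a,b): b+pa/d<C_0\sigma\},$$
$$\Sigma'=\{(a,b):pa/d\le C_0\sigma,\ \ 0\le b-pa/d<\sigma\}.$$
Then $|\Sigma|\ge C_0^2d\sigma^2/(2p)$ and $|\Sigma'|\ge C_0d\sigma^2/p$. We show that the failure of any assertion forces one of these sets to have size $O(d\sigma^2)$, with a constant independent of $C_0$. This is impossible for large $C_0$.

A functional on the series supported in a bounded region is extended to all series by projection.

(1) Suppose $v_p(f)<t-C_0\sigma$. The series $f$ has an earliest term, since $d$ is rational and $\tau,\lambda_p\ge0$ on its support. For $(a,b)\in\Sigma$, the series $x^{-a}T^bf$ lie in $\mathcal M\cap\{v_1\ge pt\}$. Their earliest terms are distinct and lie in $\{\lambda_p<t\}$. Now apply Proposition 4.1(2) with $c=pt$.

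(2) Suppose $g$ is a counterexample. Then there is a functional $\varphi$ on the series supported in $\Theta(pt)$ which kills $\mathcal M\cap\{v_p\ge t\}$ and has $\varphi(g)\ne0$. Let $\zeta$ be the latest monomial with $\varphi(\zeta)\neq0$. Then $\lambda_p(\zeta)\ge t+C_0\sigma$. Also $\xi(\zeta)>0$, since $H\subset\mathcal M$. Hence $\tau(\zeta)\ge C_0\sigma$.

For $(a,b)\in\Sigma$, the functional $f\mapsto\varphi(x^{-a}T^bf)$ kills the projection of $\mathcal M\cap\{v_p\ge t\}$ to $\Theta(pt)$. This is because multiplication by $x^{-a}T^b$ preserves both that module and $\{v_1\ge pt\}$. The latest monomial on which this functional is nonzero is $x^aT^{-b}\zeta$, which lies in $\Theta(pt)$. So these functionals are independent, and Proposition 4.1(3) applies.

(3) Suppose $f$ is a counterexample. Take $I,J$ as in Lemma 4.2, with $c=v_1(f)$, width $t+C_0\sigma$ and depth $\sigma$. For $(a,b)\in\Sigma'$, the projection of $x^{pa}T^bf$ to $I$ lies in $\ker V_{I,J}$, by (V1) and (V2). For the lexicographic order on $(\lambda_1,\xi)$, the smallest terms of these translates are distinct and lie in $I$. So the projections are independent, and Lemma 4.2 applies.

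(4) Let $\mathcal J$ be the finite free $k[[T]]$-module of series supported in
$$\{\xi_0/p<\xi\le\xi_0/p+t,\ \lambda_p\ge c\}.$$
Call $f$ *admissible* if it satisfies the conditions on its support and on $v_1(f)$ in the statement. Let $\mathcal N\subset\mathcal J$ consist of the projections of $Vf$ for admissible $f$. We must show that $T^\sigma\mathcal J\subset\mathcal N$. By Nakayama's lemma it suffices to show that $T^\sigma\mathcal J\subset\mathcal N+T^{\sigma+1}\mathcal J$.

Suppose this fails, and take $I,J$ of width $t$ and depth $\sigma+1$. There is a functional $\varphi$ on the series supported in $J$ which kills $\mathcal N$, and whose latest monomial $\zeta=(\xi_1,\tau_1)$ with $\varphi(\zeta)\ne0$ has $\lambda_p(\zeta)\ge c+\sigma$. By (V3), the monomial $(p\xi_1,\tau_1)$ is not admissible. This forces $p\xi_1>\xi_0+C_0\sigma$.

For $(a,b)\in\Sigma'$ consider the functional $h\mapsto\varphi(x^aT^bh)$. Let $f$ be supported in $I$. The terms of $Vf$ outside $J$ remain outside $J$ after multiplication by $x^aT^b$, and $x^{pa}T^bf$ is admissible. By (V1), the functional therefore kills the image of $V_{I,J}$. The latest monomial on which it is nonzero is $x^{-a}T^{-b}\zeta$, which lies in $J$. So these functionals are independent, and Lemma 4.2 applies. ∎

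## 5. The global module

Put $W=\bigoplus_QK_Q[[T]]$. From now on $\mathcal M$, $H$ and $V$ denote the direct sums of the local objects. A monomial at $Q$ has $\xi=i/d_Q$. Valuations are minima over $Q$, and counts of monomials are summed over $Q$. Thus a convex region $R$ of diameter $O(q)$ has
$$\#R=D\cdot\operatorname{area}(R)+O(\delta).$$
Write $f^+$ for the projection of $f$ to $\xi>0$.

Let $U_m\subset X_m$ be the preimage of $U$. Since $U$ is affine, the tower is given by an Artin–Schreier–Witt equation over $\mathcal O(U)$. Applying $\mathcal E$ to a solution gives a series $\Pi_0\equiv1\bmod T$ with $\gamma\Pi_0=E(T)\Pi_0$.

The first $p^m$ coefficients of $\Pi_0$ form an $\mathcal O(U)$-basis of $\mathcal O(U_m)$, by induction along the kernels of the powers of $\gamma-1$. The trace pairing of an étale cover is perfect. So $\omega\mapsto\operatorname{Tr}(\Pi_0\omega)$ identifies $\Omega^1(U_m)$ with $\Omega^1(U)[T]/(T^{p^m})$.

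The ratio $u_Q=\Pi_Q/\Pi_0$ is $\gamma$-invariant, so it lies in $1+TK_Q[[T]]$. Put
$$P=\Big\{\Big(\frac{u_Q\,\omega}{dx_Q/x_Q}\Big)_{Q}:\ \omega\in\Omega^1(U)[[T]]\Big\},\qquad M=P\cap\mathcal M,\qquad M^0=P\cap H .$$
The maps of Proposition 3.1(1) identify $\Omega^1(U_m)$ with the image of $P$ modulo $T^{p^m}$. Since $P$ is $T$-adically closed, $P$ and $M$ are $V$-stable. Put $G=2g(X)+1$.

**Lemma 5.1.**

1. *Every $g\in W$ supported in $\xi>0$ equals $f^+$ for some $f\in P$ with $v_0(f)\ge v_0(g)$. Consequently $M^+=\mathcal M^+$.*
2. *The $k[[T]]$-module $M^0$ is generated by $O(D)$ elements.*
3. *For $f\in P$ we have $v_0(f)\ge v_\beta(f)-pG$.*
4. *For a subspace $N\subset M$ and $0\le c=O(q)$,*
$$\ell(N;\lambda_\beta<c)=\ell(N;\lambda_\beta<c,\ \xi>0)+O(\delta).$$

*Proof.* (1) By Riemann–Roch, any collection of principal parts at $S$ with zero residues comes from an element of $\Omega^1(U)$. Apply this to one power of $T$ at a time. The consequence follows from $H\subset\mathcal M$.

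(2) The module $M^0$ is $T$-adically complete, and $M^0/TM^0$ embeds in $H^0(X,\Omega^1(S))$. This space has dimension $g(X)+|S|-1$, and $|S|\le D$.

(3) The first nonzero $T$-coefficient of $f$ is a differential regular on $U$. Its orders at the points of $S$ have sum at most $2g(X)-2$. So $f$ has a term with $\tau=v_0(f)$ and $\xi\ge-G$.

(4) Suppose $f\in P$ has no terms in $\{\xi>0,\ \lambda_\beta<c\}$ and none in the box $\{-G\le\xi\le0,\ 0\le\tau<c\}$. The term found in (3) shows that $v_0(f)\ge c$. So $f$ has no terms with $\lambda_\beta<c$. The box contains $O(Dq)$ monomials. ∎

Put
$$N_j=V^jM,\qquad w_j=1+j(p-1).$$

**Lemma 5.2.** *We have*
$$a^{(r)}(Y)=g(Y)-\ell(N_r;\tau<q)+O(\delta),\qquad g(Y)=\frac{Dq^2}{2(p+1)}+O(\delta). \tag{5.1}$$
*For $0\le t\le q$,*
$$\ell(M;\lambda_1<pt)=\tfrac12Dpt^2+O(\delta).\tag{5.2}$$

*Proof.* Let $S_Y$ be the reduced preimage of $S$. The space $H^0(Y,\Omega^1(S_Y))$ is the intersection of the images of $P$ and $\mathcal M$ in $W/T^qW$.

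This intersection is the image of $M$. Indeed, let $f\in P$ and $g\in\mathcal M$ be congruent modulo $T^q$. By Lemma 5.1(1), $(g-f)^+$ lifts to some $f'\in P\cap T^qW$. Then $f+f'\in M$.

The space $H^0(Y,\Omega^1(S_Y))$ has dimension $g(Y)+|S|-1$. An element killed by $\mathcal C^r$ has zero residues, so it is regular. This gives the first formula of (5.1).

Since $\mathcal M=H\oplus\mathcal M^+$ and $M^+=\mathcal M^+$, Lemma 5.1(4) gives
$$\ell(M;\lambda_\beta<c)=\ell(\mathcal M^+;\lambda_\beta<c)+O(\delta).$$
For $\beta=0$ and $c=q$, the second formula of (5.1) follows from (3.1).

For $\beta=1$ and $c=pt$, we use Proposition 4.1(1) and subtract the contribution of $H$, which is a triangle of area $(pt)^2/2$. Since $A(pt)-(pt)^2/2=pt^2/2$, we obtain (5.2). ∎

## 6. Iterating the Cartier operator

Throughout this section $0\le j\le r$.

### Approximate injectivity

**Lemma 6.1.** *Let $0\le t\le q/4$ and $f\in N_j$.*

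* **$(A_j)$** *If $v_1(f)\ge w_{j+1}t$, then $v_p(f)\ge w_jt-O(\sigma)$.*
* **$(B_j)$** *If $v_1(f)=w_{j+1}t$, then $Vf$ has a term with $\xi\le t+O(\sigma)$ and $\lambda_p<w_{j+1}t+\sigma$.*

*Proof.* Statement $(A_0)$ is Lemma 4.3(1).

*$(A_j)$ implies $(B_j)$.* We have $(p-1)\xi=\lambda_1-\lambda_p$ and $\xi=\tau-\lambda_1$. So $(A_j)$ and Lemma 5.1(3) give the following.

> $(*)$ If $f\in N_j$ and $v_1(f)\ge w_{j+1}t$, then the terms of $f$ with $\lambda_1<w_{j+1}t+O(\sigma)$ satisfy $-O(\sigma)\le\xi\le t+O(\sigma)$.

Now suppose $v_1(f)=w_{j+1}t$, and choose $Q$ at which this minimum is attained. Apply Lemma 4.3(3) to the projection of the $Q$-component of $f$ to $\{\lambda_1<w_{j+1}t+\sigma\}$. This produces a term as in $(B_j)$. By (V2), the discarded terms of $f$ do not affect it.

*$(B_j)$ implies $(A_{j+1})$.* Let $f\in N_j$ satisfy $v_1(Vf)\ge w_{j+2}t$. If $v_1(f)\ge w_{j+1}t$, we are done by (V2). Otherwise $v_1(f)=w_{j+1}t'$ with $0\le t'<t$. The term given by $(B_j)$ has
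$$\lambda_1=\lambda_p+(p-1)\xi\le w_{j+2}t'+O(\sigma).$$
Hence $t'\ge t-O(\sigma)$. By (V2), $v_p(Vf)\ge w_{j+1}t-O(\sigma)$. ∎

**Proposition 6.2.** *For $0\le t\le q/4$ and $c=w_{j+1}t$,*
$$\ell(N_{j+1};\ \xi\le t,\ \lambda_p<c)\ \ge\ \ell(N_j;\ \lambda_1<c)-O(\delta).$$

*Proof.* By (V2), $V$ induces a surjection from the projection of $N_j$ appearing on the right onto the projection of $N_{j+1}$ appearing on the left. We bound its kernel.

Let $f\in N_j$ represent a nonzero element of the kernel, and write $v_1(f)=w_{j+1}t'$ with $t'<t$. The term given by $(B_j)$ lies outside $\{\xi\le t,\ \lambda_p<c\}$. Hence $t'\ge t-O(\sigma)$.

By $(*)$ applied with $t'$, there is an $e=O(\sigma)$ such that the whole kernel is supported in
$$I=\{-e<\xi\le t+e,\ \ c-e\le\lambda_1<c\}.$$
Let $J$ be the corresponding region of Lemma 4.2. The map $V_{I,J}$ sends our kernel into the series supported in $J\cap\{\xi>t\}$, a space of dimension $O(\delta)$. By Lemma 4.2, summed over $Q$, $\ker V_{I,J}$ also has dimension $O(\delta)$. ∎

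### Approximate surjectivity

Define $N_0'=M$ and $N'_{j+1}=VN'_j+M^0$. Then
$$N_j'=N_j+\sum_{i<j}V^iM^0\subset M.$$
Since $v_\beta\ge0$ on $M$, the module $T^{\lceil c\rceil}M$ has no terms with $\lambda_\beta<c$. Lemma 5.1(2) therefore gives
$$\ell(N_j';\lambda_\beta<c)=\ell(N_j;\lambda_\beta<c)+O(\delta)\qquad(0\le c=O(q)).\tag{6.1}$$
The advantage of $N'_j$ is that it contains $M^0$. Whether an element $f\in P$ lies in $N_j'$ thus depends only on $f^+$.

**Proposition 6.3.** *There are constants $C_j$ such that the following hold for $0\le t\le q/2-C_j\sigma$ and every $g\in W$ supported in $\xi>0$ with $v_p(g)\ge w_jt+C_j\sigma$.*

* **$(S_j)$** *Some $f\in N'_j$ satisfies $v_1(g-f^+)\ge w_{j+1}t$.*
* **$(S'_j)$**, *for $j\ge1$. Some $f\in N_j'$ with $v_p(f)\ge w_jt$ agrees with $g$ on $0<\xi\le t$.*

*Proof.* Statement $(S_0)$ follows from Lemma 4.3(2) and $M^+=\mathcal M^+$. Also $(S_j')$ implies $(S_j)$, because the terms of $g-f^+$ have $\xi>t$ and $\lambda_p\ge w_jt$. It remains to deduce $(S'_{j+1})$ from $(S_j)$.

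Put
$$\xi_0=\sigma+1,\quad t_1=\xi_0+t+C_0\sigma,\quad t_2=t_1+(C_j+2)\sigma,\quad c=w_{j+1}t_2-\sigma-1 .$$
Then $w_{j+1}t\le c\le w_{j+1}t+O(\sigma)$. Choose $C_{j+1}$ so large that $c+\sigma\le w_{j+1}t+C_{j+1}\sigma$, and that $t\le q/2-C_{j+1}\sigma$ implies $t_2\le q/2-C_j\sigma$.

*Step 1: approximating monomials.* Let $\zeta$ be a monomial with $0<\xi\le t_1$ and $c\le\lambda_1<c+1$. Then
$$\lambda_p(\zeta)\ge c-(p-1)t_1\ge w_jt_2+C_j\sigma.$$
By $(S_j)$ at $t_2$, there is $f_\zeta\in N'_j$ with $v_1(f_\zeta^+-\zeta)\ge c+\sigma+1$. By Lemma 5.1(1), we may choose $f_\zeta$ so that
$$v_0(f_\zeta)\ge v_0(f^+_\zeta)\ge\min\{\tau(\zeta),\ c+\sigma+1\}.$$
Terms with $\xi\le0$ have $\lambda_1\ge\tau$, and $\tau(\zeta)=\lambda_1(\zeta)+\xi(\zeta)$. It follows that
$$v_1(f_\zeta-\zeta)>\lambda_1(\zeta),\qquad\text{and}\qquad v_1(f_\zeta-\zeta)\ge c+\sigma+1\ \text{ if }\ \xi(\zeta)>\xi_0. \tag{6.2}$$
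Setting $f_{T^b\zeta}=T^bf_\zeta$ extends (6.2) to all monomials with $0<\xi\le t_1$ and $\lambda_1\ge c$.

*Step 2: applying $V$.* Let $\mathcal J$ be the finite free $k[[T]]$-module of series supported in $\{0<\xi\le t,\ \lambda_p\ge c\}$. Let $\mathcal N\subset\mathcal J$ be the projection of $V(N'_j\cap\{v_1\ge c\})$. Statement $(S'_{j+1})$ follows once we know that $T^\sigma\mathcal J\subset\mathcal N$.

By Nakayama's lemma, it suffices to show that every monomial $(\xi,\tau)$ of $\mathcal J$ with $c+\sigma\le\lambda_p<c+\sigma+1$ lies in $\mathcal N+T^{\sigma+1}\mathcal J$. There are finitely many of these. We treat them from latest to earliest.

Suppose $\xi\le\xi_0/p$. Let $\zeta=(p\xi,\tau)$, at the same point $Q$. By (V3), (V2) and (6.2), $Vf_\zeta$ is our monomial plus later terms. The later terms with $0<\xi\le t$ have already been treated or lie in $T^{\sigma+1}\mathcal J$.

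Suppose $\xi>\xi_0/p$. Lemma 4.3(4) gives a series $f$ supported in $\{\xi_0<\xi\le t_1,\ \lambda_1\ge c\}$ such that $Vf$ projects to our monomial. Discard the terms of $f$ with $\lambda_1\ge c+\sigma+1$, and replace each of the finitely many remaining monomials $\zeta$ by $f_\zeta$. The result lies in $N_j'\cap\{v_1\ge c\}$. By (6.2) and (V2), the projection of $Vf$ changes only by an element of $T^{\sigma+1}\mathcal J$. ∎

## 7. Proof of Theorem A and its corollaries

Fix $t=q/(w_r+p)$, which is at most $q/4$.

**Proposition 7.1.** *For $1\le j\le r$ and $\beta\in\{0,1\}$,*
$$\ell\big(N_j;\ \lambda_\beta<(w_j+p-\beta)t\big)=\ell\big(N_{j-1};\ \lambda_1<w_jt\big)+\tfrac12D(p-\beta)t^2+O(\delta).$$

*Proof.* Put
$$R=\{\lambda_\beta<(w_j+p-\beta)t\},\qquad R_0=\{\xi\le t,\ \lambda_p<w_jt\},$$
$$\Theta=R\cap\{\xi>0,\ \lambda_p\ge w_jt\}.$$
Then $R_0\subset R$. The region $\Theta$ is a triangle whose vertical slice at $\xi\in(0,t)$ has length $(p-\beta)(t-\xi)$. So
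$$\#\Theta=\tfrac12D(p-\beta)t^2+O(\delta).$$

*Upper bound.* By Lemma 5.1(4) and (V2),
$$\ell(N_j;R)\le\ell(N_j;\lambda_p<w_jt)+\#\Theta+O(\delta)\le\ell(N_{j-1};\lambda_1<w_jt)+\#\Theta+O(\delta).$$

*Lower bound.* Put $t'=t-C_j\sigma$. All but $O(\delta)$ of the monomials $\zeta\in\Theta$ have $\xi\le t'$. For each of these, $(S_j')$ at $t'$ gives $g_\zeta\in N'_j$ with $v_p(g_\zeta)\ge w_jt'$ which agrees with $\zeta$ on $0<\xi\le t'$. Their span $Z$ has dimension $\#\Theta-O(\delta)$, and it projects injectively to $R$.

By Lemma 5.1(3), the projection of $Z$ to $R_0$ is supported in
$$\{t'<\xi\le t,\ \ w_jt'\le\lambda_p<w_jt\}\ \cup\ \{\xi\le0,\ \ \tau\ge w_jt'-pG,\ \ \lambda_p<w_jt\}.$$
Both sets have diameter $O(\sigma)$, so they contain $O(\delta)$ monomials. Hence a subspace of $Z$ of dimension $\#\Theta-O(\delta)$ projects to zero on $R_0$ and injectively to $R$. Therefore
$$\ell(N'_j;R)\ge\ell(N_j;R_0)+\#\Theta-O(\delta).$$
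Apply (6.1) to the left side and Proposition 6.2 to $\ell(N_j;R_0)$. ∎

**Proof of Theorem A.** Start from (5.2), noting that $w_1=p$. Apply Proposition 7.1 with $\beta=1$ for $j=1,\dots,r-1$. This gives
$$\ell(N_{r-1};\lambda_1<w_rt)=\tfrac12Dw_rt^2+O(\delta).$$
Now apply it with $j=r$ and $\beta=0$. Since $(w_r+p)t=q$,
$$\ell(N_r;\tau<q)=\tfrac12D(w_r+p)t^2+O(\delta)=\frac{Dq^2}{2\,(r(p-1)+p+1)}+O(\delta).$$
By (5.1), $a^{(r)}(Y)=\kappa_r\,g(Y)+O(\delta)$. Finally, $\delta\le4Dq^2\Delta$ by (2.1). Since $\Delta$ is small, (5.1) also gives $Dq^2=O(g(Y))$. So $\delta=O(\Delta\,g(Y))$. ∎

**Proof of Corollary B.** The hypothesis gives $s_{Q,n}p^{j-n}-s_{Q,j}=O(1)$, uniformly for $0\le j\le n$. Since $s_{Q,n}\ge p^{n-1}$, we get $\Delta=O(p^{-n})$. The Riemann–Hurwitz formula
$$2g(X_n)-2=p^n(2g(X_0)-2)+\sum_Q\sum_{j=1}^n(p-1)p^{j-1}(s_{Q,j}+1)$$
gives $g(X_n)=\frac{\sum_Qd_Q^\infty}{2(p+1)}p^{2n}+O(p^n)$. Now apply Theorem A. ∎

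**Proof of Corollary C.** Fix $h$. In the definition of $\Delta$, the terms with $n-j>h$ are at most $p^{-h}$. The terms with $n-j\le h$ tend to $0$ as $n\to\infty$. Since $h$ is arbitrary, $\Delta\to0$. ∎

**Proof of Corollary D.** For $m\ge1$, the cover $\mathrm{Ig}_{m+1}\to\mathrm{Ig}_m$ is totally ramified at the supersingular points, with break $p^{2m}-1$, and is étale elsewhere. See [KM, Lemma 12.9.3] and [Ca, §3.2].

For odd $p$, the curves $X_n=\mathrm{Ig}_{n+1}$ therefore form a $\mathbf Z_p$-tower with $s_{Q,n}=(p+1)(p^n-1)$. For $p=2$, the curves $X_n=\mathrm{Ig}_{n+2}$ form a $\mathbf Z_2$-tower with $s_{Q,n}=3\cdot2^{n+2}-9$. Corollary B applies in both cases. ∎
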